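\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{{\rm PSL}}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Some short word maps that are non-surjective in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 3$ we give a word of length less than $10n$, not a proper power, whose values on the simple group $\SL_n(2)$ include no transvection. No non-trivial word of length less than $n$ has this property. Hence the rank bound in Shalev's surjectivity conjecture must grow at least linearly with the length of the word. We also give a single non-power word which is non-surjective on $\SL_n(\Z)$ and $\SL_n(\Z_p)$ for every $n\ge 3$.
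\end{abstract}

\section{Introduction}

A word $w$ in the free group of rank $d$ defines a map $G^d\to G$ for each group $G$. If $w\ne1$ and $G$ is a sufficiently large finite simple group, then every element of $G$ is a product of two values of $w$ \cite{LST}. One value suffices for the commutator \cite{ore}, but not in general for a proper power. Jambor, Liebeck and O'Brien \cite{JLO} found that powers are not the only exceptions: their words miss the involutions of $\PSL_2(q)$ for infinitely many $q$. Further examples for $\PSL_2(q)$ appear in \cite{BS}. Shalev \cite{Sh} conjectured that such exceptions disappear in large rank. Precisely, for each non-trivial word $w$ which is not a proper power, there should be a number $r(w)$ such that $w$ is surjective on every finite simple group of Lie type of rank greater than $r(w)$, and on every alternating group of degree greater than $r(w)$.

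The trace polynomials used in \cite{JLO} are special to rank one. For an individual simple group of higher rank one can obtain non-surjective words from laws, or from the constructions of words with small image in \cite{KN,Lub}. But a law for $\SL_n(2)$ has length at least $(2^{\lfloor n/2\rfloor}-1)/3$ (see \cite{BT,Had}), so in this family laws give only a lower bound for $r(w)$ which is logarithmic in the length of $w$.

Theorem \ref{word} provides a different obstruction, which works with words whose length is linear in the rank. By a {\it transvection} we mean a matrix $T$ such that $T-1$ has rank one and square zero.

\begin{theorem}\label{word}
Let $q$ and $k$ be powers of a prime $p$. Put $l=(q-1)^2$ if $q$ is even, and $l=(q-1)^2(q+1)$ if $q$ is odd. Let
\[
w=(yx^{kl}y^{-1})\,x^k\,(yx^{kl}y^{-1})^{-1}\,x^{-kq}.
\]
Then $w$ is not a proper power, and for $2\le n\le k$ no value of $w$ on $\GL_n(q)$ is a transvection.
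\end{theorem}

\begin{coroll}\label{classical}
Let $G$ be a simple group of characteristic $p$ of one of the following forms: $\SL_n(q)$ with $\gcd(n,q-1)=1$; $\SU_n(q)$ with $\gcd(n,q+1)=1$; or $\Sp_n(q)$ with $n$ and $q$ even. Then some word of length less than $2pq^6n$, not a proper power, is non-surjective on $G$.
\end{coroll}

For a positive integer $k$, set
\[
w_k=yx^ky^{-1}x^kyx^{-k}y^{-1}x^{-2k}.
\]
This word has length $5k+4$. When $k$ is a power of $2$, it is the word of Theorem \ref{word} for $q=2$. In this case the theorem is sharp up to a constant factor.

\begin{coroll}\label{sharp}
For $n\ge3$, let $L(n)$ be the least length of a non-trivial word, not a proper power, none of whose values on $\SL_n(2)$ is a transvection. Then
\[
n\le L(n)<10n.
\]
Moreover, if $k\ge4$ is a power of $2$, then any admissible value of $r(w_k)$ in Shalev's conjecture is at least $k-1$.
\end{coroll}

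These results do not settle Shalev's conjecture, since the word varies with the rank. We have two results for a fixed word in all ranks. The first shows that the analogue of the conjecture over $\Z$ and over the $p$-adic integers is false.

\begin{theorem}\label{rings}
Let $p$ be a prime, and let $R$ be $\Z$, $\Z_p$ or $\Z/p^j\Z$ with $j\ge2$. The word $w_p$ is not a proper power, and it is non-surjective on $\SL_n(R)$ for every $n\ge3$.
\end{theorem}

The second isolates the one case that we cannot exclude in the finite symplectic groups.

\begin{theorem}\label{symp}
Let $k\ge2$ be a power of $2$, let $n\ge1$, and let $x,y\in\Sp_{2n}(2)$. If $w_k(x,y)$ is a transvection, then $x$ has a Jordan block of size $k+1$ for some eigenvalue other than $1$. In particular, $w_k$ is non-surjective on $\Sp_{2n}(2)$ for all $n\le k$.
\end{theorem}

The word $w_1$ is the relator of Baumslag's one-relator group with only cyclic finite quotients \cite{B}, and its values under substitution were studied by Baumslag, Miller and Troeger \cite{BMT}. The least prime argument behind Baumslag's theorem goes back to Higman \cite{Hig}. The new step here is to make that argument work when the relation holds only up to a transvection. It is modelled on the theorem of Laffey \cite{Laf} and Guralnick \cite{Gur} that two matrices whose additive commutator has rank one are simultaneously triangularizable. In our setting the Frobenius map supplies the equality of characteristic polynomials which is automatic for commutators.

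\section{Proof of Theorem \ref{word}}

Let $q$ and $l$ be as in the theorem, let $K$ be an algebraic closure of $\F_q$, and let $V=K^n$. Every transvection has the form $T=1+v\phi$, where $0\ne v\in V$, $0\ne\phi\in V^*$ and $\phi(v)=0$. If $T\in\GL_n(q)$, then we may take $v\in\F_q^n$. For a diagonalizable matrix $M$ and a subset $\Sigma$ of $K$, write $V(M,\Sigma)$ for the sum of the eigenspaces of $M$ with eigenvalues in $\Sigma$.

\begin{lemma}\label{rankone}
Let $S\in\GL_n(K)$ be diagonalizable, and let $T=1+v\phi$ be a transvection such that $TS$ is conjugate to $S$. Write $v=\sum_\alpha v_\alpha$ with $v_\alpha\in\ker(S-\alpha)$, and let $\Sigma=\{\alpha: v_\alpha\ne0\}$. Then $\phi$ vanishes on $V(S,\Sigma)$.
\end{lemma}

\begin{proof}
Since $TS=S+v\phi S$, the determinant formula for a rank one perturbation gives
\[
\det(t-TS)=\det(t-S)\Big(1-\sum_\alpha\frac{\alpha\,\phi(v_\alpha)}{t-\alpha}\Big).
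\]
The two characteristic polynomials agree, so $\phi(v_\alpha)=0$ for every $\alpha$. Hence $TS$ acts as $S$ on the span of the vectors $v_\alpha$, a subspace which is $S$-invariant and contains $v$.

Now let $\alpha\in\Sigma$ and $u\in\ker(S-\alpha)$. The minimal polynomial of $S$ is $(t-\alpha)g(t)$, where $g(\alpha)\ne0$ and $g$ vanishes at all other eigenvalues of $S$. It is also the minimal polynomial of $TS$. As $(TS-\alpha)u=\alpha\phi(u)v$, we obtain
\[
0=g(TS)(TS-\alpha)u=\alpha\,\phi(u)\,g(S)v=\alpha\,\phi(u)\,g(\alpha)\,v_\alpha .
\]
Therefore $\phi(u)=0$.
\end{proof}

\begin{lemma}\label{prime}
Let $e$ be a positive integer and let $h=e/\gcd(e,l)$. If $e$ divides $q^h-1$, then $h=1$.
\end{lemma}

\begin{proof}
Suppose that $h>1$. Let $r$ be the least prime divisor of $h$, and let $\nu$ be the $r$-adic valuation. Then $r$ divides $e$, and hence $q^h-1$. The order of $q$ modulo $r$ divides both $h$ and $r-1$, which are coprime. So $r$ divides $q-1$, and the standard formula for the valuation of $q^h-1$ gives
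\[
\nu(q^h-1)=
\begin{cases}
\nu(q-1)+\nu(h) & \text{if $r$ is odd,}\\
\nu(q^2-1)+\nu(h)-1 & \text{if $r=2$.}
\end{cases}
\]
Note that $q$ is odd in the second case. By the choice of $l$, in both cases $\nu(q^h-1)<\nu(l)+\nu(h)$. But $r$ divides $h$, so $\nu(e)=\nu(l)+\nu(h)$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{key}
Let $A,B\in\GL_n(q)$. Suppose that $A$ is diagonalizable over $K$ and that $B$ is conjugate to $A^l$. Then $BAB^{-1}A^{-q}$ is not a transvection.
\end{lemma}

\begin{proof}
Put $S=A^q$, and suppose that $BAB^{-1}=TS$, where $T=1+v\phi$ is a transvection and $v\in\F_q^n$. Let $\sigma$ be the semilinear bijection of $V$ which raises coordinates to the power $q$. It commutes with $A$, so it maps $\ker(A-\alpha)$ onto $\ker(A-\alpha^q)$. Thus the diagonalizable matrices $A$ and $S$ have the same eigenvalues with the same multiplicities, and so are conjugate. Consequently $TS$ is conjugate to $S$, and Lemma \ref{rankone} applies. With $\Sigma$ as in that lemma, the subspace $U=V(S,\Sigma)$ satisfies
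\[
v\in U\subseteq\ker\phi .
\]
So $T$ acts trivially on both $U$ and $V/U$.

We claim that $A$ and $B$ preserve $U$. Since $\sigma$ fixes $v$ and commutes with $S$, we have $\sigma(v_\alpha)=v_{\alpha^q}$. Hence $\alpha\mapsto\alpha^q$ permutes $\Sigma$. Also $\ker(S-\alpha^q)=\ker(A-\alpha)$, so $U=V(A,\Sigma)$. Next, $TS$ agrees with $S$ on $U$, so $U\subseteq V(TS,\Sigma)$. Equality holds because $TS$ is conjugate to $S$. Therefore
\[
BU=V(BAB^{-1},\Sigma)=V(TS,\Sigma)=U,
\]
proving the claim.

Let $\bar A$ and $\bar B$ be the maps induced on $U\oplus V/U$. They satisfy the exact relation
\[
\bar B\bar A\bar B^{-1}=\bar A^q .
\]
Let $e$ be the order of $A$. Then $\bar A$ also has order $e$, being diagonalizable with the same eigenvalues as $A$. The order of $B$ is $h=e/\gcd(e,l)$. Hence
\[
\bar A=\bar B^h\bar A\bar B^{-h}=\bar A^{q^h},
\]
and $e$ divides $q^h-1$. Lemma \ref{prime} now gives $B=1$. But then $T=A^{1-q}$ is diagonalizable, which is impossible for a transvection.
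\end{proof}

\noindent{\bf Proof of Theorem \ref{word}}\\
The word $w$ is cyclically reduced, and the exponents of its $x$-syllables are, in order,
\[
kl,\quad k,\quad -kl,\quad -kq.
\]
If $w$ were a proper power, this sequence would be fixed by a non-trivial cyclic shift, and hence by the shift through two places. This is false, since $kl\ne-kl$.

Let $x,y\in\GL_n(q)$ with $n\le k$. The unipotent part $u$ of $x$ satisfies $u^k=1+(u-1)^k=1$, since $k$ is a power of $p$. Hence $A=x^k$ is diagonalizable over $K$. Putting $B=yA^ly^{-1}$, we have $w(x,y)=BAB^{-1}A^{-q}$. By Lemma \ref{key}, this is not a transvection. \qed

\vspace{2mm}
\noindent{\bf Proof of Corollary \ref{classical}}\\
Let $k$ be the least power of $p$ with $k\ge n$, so that $k<pn$. Since $l\le(q-1)^2(q+1)$, the word of Theorem \ref{word} has length
\[
4+k(2l+q+1)<2kq^3<2pq^3n.
\]
The groups $\SL_n(q)$ and $\Sp_n(q)$ are subgroups of $\GL_n(q)$ containing transvections, so this word is non-surjective on them. For $\SU_n(q)\le\GL_n(q^2)$, which also contains transvections, use the theorem with $q^2$ in place of $q$. \qed

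\vspace{2mm}
\noindent{\bf Proof of Corollary \ref{sharp}}\\
Let $k$ be the least power of $2$ with $k\ge n$. Then $k\le 2n-2$, and Theorem \ref{word} gives $L(n)\le5k+4<10n$. The theorem also shows that, for any power $k\ge4$ of $2$, the word $w_k$ is non-surjective on the simple group $\SL_k(2)$, which has rank $k-1$.

For the lower bound we use the Magnus expansion. Let $w=x_{i_1}^{a_1}\cdots x_{i_s}^{a_s}$ be a non-trivial word of length less than $n$, with all $a_j\ne0$ and $i_j\ne i_{j+1}$. Let $\mu$ be the homomorphism $x_i\mapsto1+X_i$ into the ring of power series over $\F_2$ in non-commuting variables $X_i$. If $b_j$ is the largest power of $2$ dividing $a_j$, then
\[
(1+X)^{a_j}=1+X^{b_j}+\text{higher terms}.
\]
Hence the monomial $X_{i_1}^{b_1}\cdots X_{i_s}^{b_s}$ has coefficient $1$ in $\mu(w)$. Its degree is less than $n$.

Choose a monomial $X_{j_1}\cdots X_{j_c}$ of least degree occurring in $\mu(w)-1$, so that $1\le c<n$. Define $n\times n$ matrices
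\[
N_i=\sum_{1\le t\le c,\ j_t=i}E_{t,t+1},
\]
where the $E_{a,b}$ are the matrix units. Every product of more than $c$ of the $N_i$ is zero. So is every product of exactly $c$ of them, except for $N_{j_1}\cdots N_{j_c}=E_{1,c+1}$. Thus the value of $w$ at $x_i=1+N_i\in\SL_n(2)$ is the transvection $1+E_{1,c+1}$. Hence $L(n)\ge n$. \qed

\section{Proofs of Theorems \ref{rings} and \ref{symp}}

On an abelian normal subgroup, $w_k$ is indistinguishable from a power word.

\begin{lemma}\label{abelian}
Let $N$ be an abelian normal subgroup of a finite group $G$, and let $x,y\in G$. If $w_k(x,y)\in N$, then $w_k(x,y)=x^{-k}$.
\end{lemma}

\begin{proof}
Put $a=x^k$ and $b=yay^{-1}$, so that $w_k(x,y)=bab^{-1}a^{-2}$. The images of $a$ and $b$ in $G/N$ have the same order $e$, and the second conjugates the first to its square. Hence $e$ divides $2^e-1$. By Lemma \ref{prime} with $q=2$ and $l=1$, we have $e=1$. So $a$ and $b$ lie in $N$. They therefore commute, and $w_k(x,y)=a^{-1}$.
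\end{proof}

\noindent{\bf Proof of Theorem \ref{rings}}\\
The exponents of the $x$-syllables of $w_p$ are $p,p,-p,-2p$, so $w_p$ is not a proper power, as before. Each of the groups $\SL_n(R)$ maps onto $G=\SL_n(\Z/p^2\Z)$, so it suffices to consider $G$. The kernel $N$ of reduction modulo $p$ consists of the matrices $1+pX$, where $X$ is a matrix over $\F_p$ of trace zero. It is abelian of exponent $p$. By Lemma \ref{abelian}, we need only find an element of $N$ which is not a $p$-th power in $G$.

Let $X$ be the companion matrix over $\F_p$ of $t^n-1$ if $p\nmid n$, and of $t^n-t$ if $p\mid n$. As $n\ge3$, it has trace zero. Its eigenvalues are distinct, so its centralizer in $\GL_n(p)$ has order prime to $p$. Suppose that $g^p=1+pX$ with $g\in G$. Then $g$ commutes with $1+pX$, so its reduction $\bar g$ commutes with $X$. Also $\bar g^p=1$. Hence $\bar g=1$, that is, $g\in N$. Then $g^p=1$, contradicting $X\ne0$. \qed

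\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{symp}}\\
Take $q=2$, and put $A=x^k$ and $B=yAy^{-1}$. By hypothesis, $BAB^{-1}-A^2$ has rank one. For every $\alpha\in K$ we therefore have
\begin{align*}
\dim\ker(A-\alpha)^2&=\dim\ker(A^2-\alpha^2)\\
&\le 1+\dim\ker(BAB^{-1}-\alpha^2)\\
&=1+\dim\ker(A-\alpha),
\end{align*}
where the last step uses that $A$ is defined over $\F_2$. Write $\alpha=\beta^k$, so that $A-\alpha=(x-\beta)^k$. A Jordan block of $x$ of size $s$ with eigenvalue $\beta$ contributes
\[
\min(s,2k)-\min(s,k)
\]
to $\dim\ker(A-\alpha)^2-\dim\ker(A-\alpha)$. Since $k\ge2$, it follows that $x$ has at most one block of size greater than $k$ for each eigenvalue, and that any such block has size $k+1$.

For an element of a symplectic group, the Jordan blocks of a given odd size with eigenvalue $1$ are even in number. This holds also in characteristic $2$: apply \cite{Hes} to the generalized $1$-eigenspace, which is non-degenerate. As $k+1$ is odd, $x$ has no block of this size with eigenvalue $1$. If it had none for any other eigenvalue, then $A$ would be diagonalizable, contrary to Lemma \ref{key}. This proves the first assertion.

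A block of size $k+1$ with eigenvalue $\beta\ne1$ is accompanied by one with eigenvalue $\beta^2\ne\beta$. Hence $2n\ge2(k+1)$. Since $\Sp_{2n}(2)$ contains transvections, the second assertion follows. \qed

\vspace{2mm}
\noindent{\bf Remark.} The lower bound in Corollary \ref{sharp} shows that transvections of $\SL_n(2)$ cannot yield a counterexample to Shalev's conjecture. That proof uses unipotent matrices, and Theorem \ref{symp} shows that for $w_k$ no such construction exists in $\Sp_{2n}(2)$, whatever the value of $n$. We have not ruled out solutions in which $x$ has a block of size $k+1$ for an eigenvalue other than $1$, and we make no claim about the surjectivity of $w_k$ on $\Sp_{2n}(2)$ for $n>k$.

\end{document}
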